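# Duality for path-dependent semimartingale transport without coercivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Loeper express the value of a path-dependent semimartingale transport problem through classical subsolutions of a path-dependent HJB equation. They assume that the cost grows like a power $p>1$ of the characteristics. For uniformly continuous data we prove this representation with no coercivity and no convexity, and we deduce duality under constraints. This covers the specific relative entropy, other costs of linear growth, and the zero cost on all martingale laws. For lower semicontinuous data we prove duality and attainment under all closed convex constraints, assuming only weighted superlinear growth. For path-independent convex costs, superlinearity is necessary for this last statement. The main tool is a time mollification whose window shrinks along the path.

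## 1. Setting and results

### 1.1 Setting

Let $\Omega=C([0,1];\mathbb R^d)$, with canonical process $X$. Write $\|\omega\|_t=\max_{s\le t}|\omega_s|$ and $\|\omega\|=\|\omega\|_1$. Let $\Lambda_a$ be the space of stopped paths $\theta=(t,\omega_{\cdot\wedge t})$, $t\in[a,1]$, with the complete metric $|t-t'|+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge t'}\|$. Put $\Lambda=\Lambda_0$.

Characteristics are written $u=(\alpha,\beta)\in\mathsf E=\mathbb R^d\times\mathbb S^d_+$, with $|u|=|\alpha|+|\beta|$. A law $P$ is *admissible on $[a,1]$* if, for some Borel $u^P=(\alpha,\beta):\Lambda_a\to\mathsf E$, the process $X-X_a-\int_a^\cdot\alpha\,dt$ is a local martingale with bracket $\int_a^\cdot\beta\,dt$, and
$$\mathbb E^P\int_a^1|u^P_t|\,1_{\{\|X\|_t<R\}}\,dt<\infty\quad\text{for all }R.$$

Fix a Borel cost $H:\Lambda\times\mathsf E\to[0,\infty]$ and an initial law $\rho$. Costs bounded below reduce to this case by adding a constant. Put $I(P)=\mathbb E^P\int_0^1H(t,X,u_t^P)\,dt$ if $P$ is admissible on $[0,1]$ with initial law $\rho$, and $I(P)=\infty$ otherwise. For bounded Borel $\psi$, put
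$$J(\psi)=\inf_P\{I(P)+\mathbb E^P\psi\},\qquad v(a,\omega)=\inf_P\mathbb E^P\Big[\psi+\int_a^1H(t,X,u_t^P)\,dt\Big].$$
The second infimum is over laws admissible on $[a,1]$ with $X=\omega$ on $[0,a]$.

A continuous $\varphi$ belongs to $C^{1,2}(\Lambda_a)$ if there are continuous functions $\partial_t\varphi,\nabla\varphi,\nabla^2\varphi$ on $\Lambda_a$ such that
$$d\varphi(t,X)=\partial_t\varphi\,dt+\nabla\varphi\cdot dX+\tfrac12\nabla^2\varphi:d\langle X\rangle$$
whenever $X$ is a semimartingale on $[a,1]$. This way of defining path derivatives follows [ETZ, GL]. Write
$$D\varphi=(\nabla\varphi,\tfrac12\nabla^2\varphi),\qquad L_u\varphi=u\cdot D\varphi,\qquad \mathcal H(\theta,p)=\inf_u\{u\cdot p+H(\theta,u)\}.$$

A *subsolution* for $(H,\psi)$ is a $\varphi\in C^{1,2}(\Lambda_a)$ such that $\varphi$ and $D\varphi$ are bounded and
$$\partial_t\varphi+\mathcal H(\cdot,D\varphi)\ge0\ \text{ on }\Lambda_a,\qquad\varphi(1,\cdot)\le\psi\ \text{ on }\Omega.\tag{1}$$
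Let $S(\psi)$ be the supremum of $\int\varphi(0,x)\,\rho(dx)$ over subsolutions on $\Lambda$. Let $S_b(\psi)$ be the same supremum with $\partial_t\varphi$ also required to be bounded. The dual variables of [GL] are $\phi=-\varphi$, and their dual corresponds to $S_b$.

### 1.2 Previous results

Duality with smooth subsolutions for Markovian control goes back to Fleming and Vermes [FV]. Transport duality under marginal constraints is due to Mikami and Thieullen [MT], Tan and Touzi [TT], and Huesmann and Trevisan [HT].

Guo and Loeper [GL, Theorem 3.1(i)] state that $J=S_b$ on $C_b(\Omega)$, with duality and attainment under any closed convex constraint. They assume that $H$ is convex and lower semicontinuous (lsc) in $u$, that $\min_uH$ is bounded, and that
$$|\alpha|^p+|\beta|^p\le C(1+H)\quad\text{for some }p>1.\tag{2}$$
Their statement also needs some regularity in $(t,\omega)$; see Example B below. We do not use it.

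The strongest related results I know are the following.

- Hou and Liu [HL], building on Backhoff-Veraguas and Pammer [BP], weaken (2) to uniform superlinearity for marginal constraints. Their duality is expressed through the value function, not through classical subsolutions. They also treat jumps.
- Henry-Labordère et al. [HLMPT] prove duality for two marginals and the particular cost $|\alpha|^2+c|\sqrt\beta-\mathrm{Id}|^2$, which is of linear growth in $\beta$.
- Buet-Golfouse et al. [BDRZ] obtain duality for a variant of the specific entropy that is chosen to be superlinear.
- Chassagneux et al. [CCLR] prove duality and dual attainment for Markovian calibration with bounded characteristics.
- For zero cost on martingale laws, superhedging dualities are proved in [DS, HO, GO]. There the dual variables are trading strategies.

### 1.3 New results

Our first hypothesis is a continuity condition of the type used in [MT, TT]. It imposes no growth and no convexity.

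**(U)** There is a set $\mathsf D\subset\mathsf E$ such that $H$ is finite exactly on $\Lambda\times\mathsf D$. The functions $\log(1+H(\cdot,u))$, $u\in\mathsf D$, are uniformly equicontinuous on $\Lambda$. For some $u_0\in\mathsf D$, the function $H(\cdot,u_0)$ is bounded.

Every path-independent Borel cost $H\not\equiv\infty$ satisfies (U). So does its product with a uniformly continuous weight lying between two positive constants. Examples that violate (2), and are not superlinear, include:

- the specific relative entropy $\frac12(\operatorname{tr}\beta-d-\log\det\beta)$ on $\{\alpha=0,\ \beta>0\}$;
- the cost of [HLMPT];
- the cost $|\alpha|$ on $\{\beta=\mathrm{Id}\}$;
- the zero cost on $\{\alpha=0\}$.

**Theorem 1 (no coercivity).** *Assume (U), and let $\psi$ be bounded and uniformly continuous. For all $a\in[0,1)$ and $\gamma\in(0,1)$ there is a subsolution on $\Lambda_a$ with*
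$$v(a,\omega)-\gamma\le\varphi(a,\omega)\le v(a,\omega)\quad\text{for all }\omega.$$
*Moreover, $J(\psi)=S(\psi)$, and the following refinements hold.*

*(a) If $\psi$ and the functions $\log(1+H(\cdot,u))$, $u\in\mathsf D$, are uniformly Lipschitz, one can take $|\nabla\varphi|\le C$ and $|\nabla^2\varphi|\le C/\gamma$, with $C$ independent of $\gamma$.*

*(b) Suppose $H=H(u)$, and either $H\ge c|u|-C$ with $c>0$, or $\mathsf D$ is a cone on which $H=0$. Then $\partial_t\varphi$ can be taken bounded, so $J(\psi)=S_b(\psi)$.*

Part (b) covers all four examples. In general a bounded time derivative is impossible (Example A).

**Theorem 2 (constraints, no coercivity).** *Assume (U), and let $H$ be convex and lsc in $u$.*

*(a) Let $G$ be a uniformly continuous map from $\Omega$ to a complete separable metric space $\mathcal Y$. Let $\mathcal N$ be a nonempty convex set of laws on $\mathcal Y$. With $BL$ denoting the bounded Lipschitz functions and $d_{BL}$ the dual metric,*
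$$\lim_{r\downarrow0}\ \inf\{I(P):d_{BL}(G_\#P,\mathcal N)<r\}=\sup_{f\in BL(\mathcal Y)}\Big\{S(f\circ G)-\sup_{\mu\in\mathcal N}\mu(f)\Big\}.$$

*(b) Let $G:\Omega\to\mathbb R^n$ be bounded and uniformly continuous, and let $V(c)=\inf\{I(P):\mathbb E^PG=c\}$. For $c$ in the relative interior of $\{V<\infty\}$,*
$$V(c)=\max_{\xi\in\mathbb R^n}\{S(\xi\cdot G)-\xi\cdot c\}.$$
*If each $H(\cdot,u)$, $u\in\mathsf D$, is bounded, this relative interior equals that of*
$$\mathcal C=\{\mathbb E^PG: P\text{ admissible with initial law }\rho,\ u^P\in\overline{\mathsf D}\}.$$

In particular, calibration to such path-dependent payoffs by specific relative entropy has no duality gap, and has an optimal multiplier, at every relatively interior martingale price vector.

For less regular data we use the following condition.

**(G)** $H\ge\Theta(N)$ for some $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(r)/r\to\infty$, where
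$$N(t,\omega,u)=\frac{|\alpha|}{1+\|\omega\|_t}+\frac{|\beta|}{(1+\|\omega\|_t)^2}.$$

This is weaker than (2) and than uniform superlinearity. For instance, a reference model whose drift and volatility grow linearly may have zero cost. No upper bound on $\min_uH$ is required.

**Theorem 3 (semicontinuous data).** *Assume (G), and let $H$ be jointly lsc and convex in $u$.*

*(a) $J(\psi)=S_b(\psi)$ for every bounded lsc $\psi$.*

*(b) For every nonempty convex $\mathcal K\subset C_b(\Omega)$ and every convex $F:\mathcal K\to\mathbb R$,*
$$\min_P\Big\{I(P)+\sup_{\psi\in\mathcal K}\big(\mathbb E^P\psi-F(\psi)\big)\Big\}=\sup_{\psi\in\mathcal K}\{S_b(\psi)-F(\psi)\},$$
*the value $+\infty$ being allowed. In particular, for every nonempty weakly closed convex set $\mathcal N$ of measures on $\Omega$,*
$$\inf_{P\in\mathcal N}I(P)=\sup_{\psi\in C_b(\Omega)}\Big\{S_b(\psi)-\sup_{\mu\in\mathcal N}\mu(\psi)\Big\},\tag{3}$$
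*and the infimum is attained when finite.*

*(c) For an arbitrary Borel $H$ satisfying (G), these formulas hold once $H$ is replaced, on the primal side only, by its largest minorant $\underline H$ that is jointly lsc and convex in $u$.*

Thus Theorem 3 identifies the dual value for every cost allowed in [GL].

**Theorem 4 (sharpness).** *Let $H=H(u)\not\equiv\infty$ be convex and lsc, and let $\rho=\delta_0$. The following are equivalent:*

1. *$H(u)/|u|\to\infty$ as $|u|\to\infty$;*
2. *$J(\psi)=S(\psi)$ for all $\psi\in C_b(\Omega)$;*
3. *(3) holds for every nonempty weakly closed convex $\mathcal N$.*

So the uniform continuity of $\psi$ in Theorem 1 and the limit in Theorem 2(a) cannot be dropped.

Section 7 derives a comparison principle, which removes the additional technical assumption from the uniqueness statement in [GL, Theorem 3.1(iii)]. Parts (ii) and (iv) of that theorem are not revisited.

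## 2. Three elementary tools

**Weak duality.** If $\varphi$ is a subsolution and $P$ is admissible on $[a,1]$, then Itô's formula, localisation and bounded convergence give
$$\mathbb E^P\varphi(a,X)\le\mathbb E^P\Big[\psi+\int_a^1H(t,X,u^P_t)\,dt\Big].$$
Hence $\varphi\le v$ and $S_b\le S\le J$.

Adding constants $c$ to $H$ and $c'$ to $\psi$ adds $c(1-t)+c'$ to $v$ and to all subsolutions. We use this to normalise $H\ge1$ and $\psi\ge1$ when convenient.

**Truncation.** Fix a smooth convex $\sigma$ with $\sigma=0$ on $(-\infty,-1]$ and $\sigma(z)=z$ on $[1,\infty)$. Then $0\le\sigma'\le1$ and $\sigma(z)\ge z$.

**Lemma 5.** *Let $\psi\ge1$. Let $\varphi\in C^{1,2}(\Lambda_a)$ satisfy (1), be bounded above, and have $D\varphi$ bounded.*

*(i) The function $\sigma(\varphi)$ is a subsolution.*

*(ii) Suppose also that $\partial_t\varphi$ is bounded below and that $\mathcal H(\cdot,D\varphi)\ge-A$ on $\{\varphi>-1\}$. Then some subsolution with bounded time derivative has initial value $\sigma(\varphi(a,\cdot))$.*

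*Proof.* Since $\sigma''\ge0$, $\beta\ge0$ and $H\ge0$,
$$(\partial_t+L_u)\sigma(\varphi)\ge\sigma'(\varphi)(\partial_t+L_u)\varphi\ge-H.$$
Also $\sigma(\varphi(1,\cdot))\le\sigma(\psi)=\psi$. This proves (i).

For (ii), put $\tilde\varphi=\varphi-\int_a^t(\partial_t\varphi-A)^+dr\le\varphi$. It has $D\tilde\varphi=D\varphi$ and the bounded time derivative $\min(\partial_t\varphi,A)$. It therefore satisfies the differential inequality in (1) on $\{\tilde\varphi>-1\}$. Off this set the derivatives of $\sigma(\tilde\varphi)$ vanish. So $\sigma(\tilde\varphi)$ has the required properties. ∎

**A smooth gauge.** For $a\in[0,1]$ and $z\in\mathbb R^d$, put $y_t=|\omega_t-z|^2$, $\bar y_t=\max_{[a,t]}y$, and
$$g_{a,z}(t,\omega)=(\bar y_t-y_t)^2+y_t^2.$$
This is a variant of the gauge of Zhou [Z]. Since $(\bar y-y)\,d\bar y=0$, Itô's formula shows that $g_{a,z}\in C^{1,2}(\Lambda_a)$. With $\varrho=\bar y_t^{1/2}$,
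$$\tfrac12\varrho^4\le g_{a,z}\le\varrho^4,\qquad\partial_tg_{a,z}=0,\qquad|\nabla g_{a,z}|\le C\varrho^3,\qquad|\nabla^2g_{a,z}|\le C\varrho^2.\tag{4}$$

## 3. Proof of Theorem 1

Steps 1–3 are a path-space version of Krylov's shaking of coefficients [Kr]. Steps 4 and 5 contain the time regularisation, which needs no growth or continuity of $\mathcal H$.

Replace $H$ by $1+H$ and assume $\psi\ge1$. Put $M=\sup\psi+\sup H(\cdot,u_0)$ and fix $\delta\in(0,1)$. Choose $\varepsilon\in(0,1]$ so that $\log\psi$ and all $\log H(\cdot,u)$, $u\in\mathsf D$, change by at most $\delta$ over distances at most $2\varepsilon$. Put $k=\delta/\varepsilon$. Subdividing the segment between two paths gives
$$\psi(\eta')\le e^{\delta+k\|\eta-\eta'\|}\psi(\eta),\qquad H(r,\eta',u)\le e^{\delta+k\|\eta-\eta'\|_r}H(r,\eta,u).\tag{5}$$

### Step 1. Separating the recorded path from the position

Call a continuous process $Y$ on $[s,1]$, with $Y_s=0$, *elementary* if there is a deterministic grid $s=s_0<\dots<s_n=1$ with the following property. On $(s_i,s_{i+1}]$, conditionally on its past, $Y$ is a Brownian motion with constant characteristics. These are a Borel function of $Y|_{[s,s_i]}$ taking finitely many values, all in $\mathsf D$.

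Write $u_r$ for the characteristics of $Y$. Let $\omega\oplus_sY$ equal $\omega$ on $[0,s]$ and $\omega_s+Y$ afterwards. Let $v^e(s,\omega)$ be the infimum defining $v(s,\omega)$, restricted to the laws of such concatenations. Then $1\le v\le v^e\le M$.

For $x\in\mathbb R^d$, define
$$\Gamma(s,\omega,x;Y)=\inf_\eta\Big\{e^{k\pi_1}\psi(\eta)+\int_s^1e^{k\pi_r}H(r,\eta,u_r)\,dr\Big\},$$
where $\eta\in\Omega$ ranges over the paths equal to $\omega$ on $[0,s]$, and
$$\pi_r=\max_{q\in[s,r]}\big(|\eta_q-x-Y_q|-4\varepsilon\big)^+.$$
The expression in braces is continuous in $\eta$. The infimum may therefore be taken over a countable set, so $\Gamma$ is measurable. Put
$$U(s,\omega,x)=\inf_{Y\text{ elementary}}\mathbb E\,\Gamma(s,\omega,x;Y).$$

This function depends on $\omega$ only through $\omega|_{[0,s]}$. It satisfies
$$U(s,\omega,x')\le e^{k|x-x'|}U(s,\omega,x),\qquad1\le U(s,\omega,x)\le Me^{k|x-\omega_s|},\tag{6}$$
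$$U(s,\omega,x)\ge e^{-5\delta-k|x-\omega_s|}v^e(s,\omega),\qquad U(1,\omega,x)=\psi(\omega)\ \text{ if }|x-\omega_1|\le4\varepsilon.\tag{7}$$
The first inequality in (6) already holds for $\Gamma$. The upper bound in (6) follows by taking $u\equiv u_0$ and $\eta=\omega\oplus_sY$. The inequality in (7) follows from (5), because
$$\|\eta-\omega\oplus_sY\|_r\le\pi_r+4\varepsilon+|x-\omega_s|.$$

Finally, $\log U(s,\cdot,x)$ and $\log v^e(s,\cdot)$ are uniformly continuous. To pass from $\omega$ to $\omega'$, add $(\omega'-\omega)_{\cdot\wedge s}$ to each competing path and use (U).

### Step 2. A one-step inequality

Fix $u=(\alpha,\beta)\in\mathsf D$, and let $Z_r=\alpha r+\beta^{1/2}B_r$ for a Brownian motion $B$. Suppose that $|x-\omega_r|\le3\varepsilon$ on $[s,s+h]\subset[0,1]$. We claim that
$$U(s,\omega,x)\le\mathbb E\,U(s+h,\omega,x+Z_h)+\int_s^{s+h}H(r,\omega,u)\,dr+Ch^2.\tag{8}$$
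Here $C$ depends only on $\delta,\varepsilon,M,u$ and an upper bound for $H(\cdot,\omega,u)$.

Let $Y$ follow $Z$ for time $h$, and then follow the increments of an elementary process $Y'$. Put
$$\zeta=\exp\Big(k\big(\max_{r\le h}|Z_r|-\varepsilon\big)^+\Big).$$
Restricting to paths $\eta$ that equal $\omega$ on $[0,s+h]$ gives
$$\Gamma(s,\omega,x;Y)\le\zeta\Big[\int_s^{s+h}H(r,\omega,u)\,dr+\Gamma(s+h,\omega,x+Z_h;Y')\Big].$$

Partition a large ball into finitely many small Borel cells, and pick a point $z_j$ in each. If $Z_h$ lies in cell $j$, continue with an independent $Y'$ that is nearly optimal for $U(s+h,\omega,x+z_j)$. Outside the ball, continue with $u_0$. The resulting $Y$ is elementary.

Let the mesh and the optimality error tend to zero, and then let the ball grow. The bounds on $\Gamma$ used for (6) give
$$U(s,\omega,x)\le\mathbb E\,\zeta\Big[\int_s^{s+h}H(r,\omega,u)\,dr+U(s+h,\omega,x+Z_h)\Big].$$
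Gaussian tail bounds give $\mathbb E[(\zeta-1)e^{k|Z_h|}]\le Ch^2$. Together with (6), this proves (8).

### Step 3. Mollification in space

Let $W(s,\omega,\cdot)$ be the convolution of $U(s,\omega,\cdot)$ with a standard mollifier supported in the ball of radius $\varepsilon$. By (6),
$$|\nabla_x^jW(s,\omega,x)|\le C_jMk\,\varepsilon^{1-j}e^{k|x-\omega_s|},\qquad j\ge1.\tag{9}$$
Convolve (8) and apply Dynkin's formula twice. If $|x-\omega_r|\le2\varepsilon$ on $[s,s+h]$, we obtain
$$W(s,\omega,x)\le(W+hL_uW)(s+h,\omega,x)+\int_s^{s+h}H(r,\omega,u)\,dr+Ch^2,\tag{10}$$
where $L_u$ acts on $x$. Taking $u=u_0$ gives a constant $K\ge0$, independent of $\omega$ and $x$, such that
$$s\mapsto W(s,\omega,x)+Ks\ \text{ is nondecreasing on each interval where }|x-\omega_s|\le2\varepsilon.\tag{11}$$

Choose a smooth $\vartheta$ that equals $1$ on $\{|x|\le\varepsilon\}$ and has compact support in $\{|x|<2\varepsilon\}$. Define
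$$\widetilde W(s,\omega,x)=\begin{cases}e^{-7\delta}v^e(a,\omega),&s<a,\\ \vartheta(x-\omega_s)\,W(s,\omega,x),&a\le s\le1,\\0,&s>1.\end{cases}$$
This function and each of its $x$-derivatives are bounded, and are continuous in $(\omega,x)$ for fixed $s$. By (11) they are Borel in $s$. By (7), if $|x-\omega_a|\le\varepsilon$, then $\widetilde W(a,\omega,x)\ge e^{-7\delta}v^e(a,\omega)$.

### Step 4. Mollification in time over a shrinking window

Fix $0<l_0\le\varepsilon$ with $Kl_0\le\delta$. Put
$$\operatorname{osc}(t,\omega,l)=\max\{|\omega_q-\omega_r|:q,r\in[0,t],\ |q-r|\le l\}.$$
Let $\lambda_t=\lambda(t,\omega)$ be the unique $l>0$ such that
$$\frac l{l_0}+\frac{\operatorname{osc}(t,\omega,l)}{\varepsilon}=1.$$
The left side is jointly continuous, zero at $l=0$, strictly increasing in $l$, and nondecreasing in $t$. Hence $\lambda$ is continuous on $\Lambda$, and
$$0<\lambda_t\le l_0,\qquad\operatorname{osc}(t,\omega,\lambda_t)<\varepsilon,\qquad t\mapsto\lambda_t\text{ is nonincreasing}.\tag{12}$$

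Take a probability density $\kappa\in C_c^\infty(0,1)$. For $l>0$, set
$$\Psi(t,l,x;\omega)=\int\frac1l\,\kappa\Big(\frac{t-s}l\Big)\widetilde W(s,\omega,x)\,ds=\int_0^1\kappa(c)\,\widetilde W(t-cl,\omega,x)\,dc.$$
This function is smooth in $(t,l,x)$. By dominated convergence, it and its derivatives are jointly continuous in $(t,l,x,\omega)$. For $t\in[a,1]$, they depend on $\omega$ only through $\omega|_{[0,t]}$.

We claim that at every point $(t,\lambda_t,\omega_t;\omega)$ with $t\in[a,1]$,
$$\partial_l\Psi\le K,\qquad\partial_t\Psi+L_u\Psi+e^\delta H(t,\omega,u)\ge0\quad\text{for all }u\in\mathsf D.\tag{13}$$

Fix such a point and write $l=\lambda_t$, $x=\omega_t$ and $f(s)=\widetilde W(s,\omega,x)$. For $s\in[t-l,t]$ with $s\ge a$, (12) gives $|x-\omega_s|<\varepsilon$. For these $s$ we have $\widetilde W=W$ near $x$, and $H(s,\omega,u)\le e^\delta H(t,\omega,u)$.

By (11) and the last sentence of Step 3, $f(s)+Ks$ is nondecreasing on all of $[t-l,t]$. Thus $f(t-cl)\le f(t-cl')+K(l-l')$ for $0<l'<l$ and $c\in(0,1)$. This proves the first inequality in (13).

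For $t-l\le s<s+h\le t$, we have
$$f(s)\le f(s+h)+hL_u\widetilde W(s+h,\omega,x)+he^\delta H(t,\omega,u)+Ch^2+Ch\,1_{\{s<a\le s+h\}}.$$
For $s\ge a$ this follows from (10). For $s+h<a$ it is trivial. In the remaining case it follows from the monotonicity just noted and the boundedness of $L_u\widetilde W$.

Integrate this inequality against $l^{-1}\kappa((t-s)/l)\,ds$, whose support is compact in $(t-l,t)$. The last two terms contribute $O(h^2)$. Dividing by $h$ and letting $h\downarrow0$ proves the second inequality in (13). The constant $C$ may depend on $u$, but it disappears in the limit. This is why no coercivity is needed.

The same monotonicity and (7) also give
$$\Psi(1,\lambda_1,\omega_1;\omega)\le\psi(\omega)+K\lambda_1.\tag{14}$$

### Step 5. The subsolution

The measure $d\lambda_t$ may be singular, so we subtract its contribution. Define
$$\varphi^0(t,\omega)=\Psi(t,\lambda_t,\omega_t;\omega)-\int_a^t\partial_l\Psi(r,\lambda_r,\omega_r;\omega)\,d\lambda_r.$$

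This function is continuous on $\Lambda_a$. Indeed, if $\omega^n\to\omega$, both the integrands and the integrators converge uniformly on $[a,1]$ to continuous functions. The integrators have total variation at most $l_0$. Hence the Stieltjes integrals converge uniformly in $t$.

Under any semimartingale law, $\Psi(t,l,x;X)$ is an adapted random field that is pathwise smooth in $(t,l,x)$. The process $\lambda$ is adapted, continuous, positive and monotone. The Itô–Wentzell formula for a field with no martingale part [Ku, Theorem 3.3.1] gives
$$d\Psi(t,\lambda_t,X_t;X)=\partial_t\Psi\,dt+\partial_l\Psi\,d\lambda_t+\nabla_x\Psi\cdot dX_t+\tfrac12\nabla_x^2\Psi:d\langle X\rangle_t.$$
So $\varphi^0\in C^{1,2}(\Lambda_a)$. Its derivatives are $\partial_t\Psi$, $\nabla_x\Psi$ and $\nabla_x^2\Psi$, evaluated at $(t,\lambda_t,\omega_t;\omega)$.

Since $-d\lambda\ge0$ and $\partial_l\Psi\le K$,
$$-\int_a^t\partial_l\Psi\,d\lambda\le K(\lambda_a-\lambda_t).$$
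Thus $\varphi^0$ is bounded above. By (14) and the definition of $\widetilde W$,
$$\varphi^0(1,\cdot)\le\psi+Kl_0\le\psi+\delta,\qquad\varphi^0(a,\cdot)=e^{-7\delta}v^e(a,\cdot).$$

By (13), the function $e^{-\delta}\varphi^0-\delta$ satisfies (1). By Lemma 5(i), $\varphi=\sigma(e^{-\delta}\varphi^0-\delta)$ is a subsolution. With weak duality, we obtain
$$v^e(a,\cdot)-(8M+1)\delta\le\varphi(a,\cdot)\le v(a,\cdot)\le v^e(a,\cdot).$$
Taking $\delta=\gamma/(8M+1)$ proves the first assertion. Letting $\delta\downarrow0$ also shows that
$$v=v^e.\tag{15}$$

### Step 6. The remaining assertions

We now have $S(\psi)=\int v^e(0,x)\,\rho(dx)$. Partition a large ball of initial points into finitely many small cells. Use one nearly optimal elementary process on each cell, and $u_0$ outside the ball. By (U), this gives $J(\psi)\le\int v^e(0,x)\,\rho(dx)$. Hence $J=S$. Moreover, the infimum defining $J$ may be restricted to laws whose characteristics take finitely many values in $\mathsf D$.

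By (9), $|\nabla\varphi|\le CMk$ and $|\nabla^2\varphi|\le C(Mk/\varepsilon+M^2k^2)$. For Lipschitz data, $\varepsilon$ can be a fixed multiple of $\delta$, so $k$ is constant. This proves (a).

For (b), note first that under (U) every subsolution has $\partial_t\varphi$ bounded below: take $u=u_0$ in (1). The range of $D\varphi$ is a bounded subset of the convex set $\mathcal D=\{\mathcal H>-\infty\}$. Fix $b\in(0,1)$.

If $H\ge c|u|-C$, then $0\in\operatorname{int}\mathcal D$. So $bD\varphi$ takes values in a compact subset of $\operatorname{int}\mathcal D$, on which the concave function $\mathcal H$ is bounded. In the cone case, $\mathcal D$ is a cone and $\mathcal H=0$ on it. In both cases Lemma 5(ii) applies to the subsolution $b\varphi$. Letting $b\uparrow1$ proves (b). ∎

## 4. Convexity and proof of Theorem 2

Let $\widehat P$ be the law of $(r,X_{\cdot\wedge r})$ under $dr\otimes P$. For admissible $P$, let $\nu^P$ be the law of $((r,X_{\cdot\wedge r}),u_r^P)$. Put $\tau_R=\inf\{t:|X_t|\ge R\}\wedge1$.

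Take $s<t$, a function $f\in C_c^\infty(\mathbb R^d)$, and a bounded continuous function $\Xi$ of $\omega_{\cdot\wedge s}$. By Itô's formula, $\nu=\nu^P$ satisfies
$$\mathbb E^P\big[\Xi\,(f(X_{t\wedge\tau_R})-f(X_{s\wedge\tau_R}))\big]=\int\Xi\,1_{\{s<r<t,\ \|\omega\|_r<R\}}\,L_uf(\omega_r)\,d\nu.\tag{16}$$

The next lemma is the usual projection argument; compare [TT].

**Lemma 6.** *Let $H$ be convex and lsc in $u$, and let $P$ have initial law $\rho$. Let $\nu$ be a law on $\Lambda\times\mathsf E$ with first marginal $\widehat P$. Suppose that, for an unbounded set of $R$, the function $|u|1_{\{\|\omega\|_r<R\}}$ is $\nu$-integrable and all the identities (16) hold. Then $P$ is admissible and $I(P)\le\int H\,d\nu$. In particular, $I$ is convex.*

*Proof.* Let $\bar u(\theta)$ be the conditional mean of $u$ given $\theta$ under $\nu$. By (16), the process $f(X_{\cdot\wedge\tau_R})-\int_0^{\cdot\wedge\tau_R}L_{\bar u}f(X_r)\,dr$ is a $P$-martingale. Choosing $f$ equal to $x_i$ or $x_ix_j$ on the ball of radius $R$ identifies $\bar u$ with the characteristics of $P$. Jensen's inequality gives the bound. For convexity, apply this to a convex combination of two pairs $(P_i,\nu^{P_i})$. ∎

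*Proof of Theorem 2.* (a) Give the finite signed measures on $\mathcal Y$ the dual bounded Lipschitz norm. The continuous dual of this normed space is $BL(\mathcal Y)$. Indeed, a continuous functional $\ell$ defines the bounded Lipschitz function $y\mapsto\ell(\delta_y)$, and finitely supported measures are dense.

The function $p(m)=\inf\{I(P):G_\#P-m\in\mathcal N\}$ is nonnegative, and it is convex by Lemma 6. The left side in (a) is its lsc envelope at $0$. By the Fenchel–Moreau theorem, this equals
$$\sup_{f\in BL}\inf_m\{p(m)+m(f)\}=\sup_{f\in BL}\Big\{J(f\circ G)-\sup_{\mu\in\mathcal N}\mu(f)\Big\}.$$
Theorem 1 applies to $f\circ G$ and gives (a).

(b) The convex function $V$ has a subgradient $-\xi$ at $c$. Hence $V(c)=J(\xi\cdot G)-\xi\cdot c$. Theorem 1 and weak duality give the formula.

For the last claim, let $H_0$ be $0$ on $\mathsf D$ and $\infty$ elsewhere, and define $\overline H_0$ likewise with $\overline{\mathsf D}$. By Lemma 6 for $\overline H_0$, the set $\mathcal C$ is convex. Since $L_u\varphi$ is continuous in $u$, the costs $H_0$ and $\overline H_0$ have the same subsolutions.

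By Theorem 1 and Step 6, it follows that $\inf_{c\in\mathcal C}\xi\cdot c$ is approached by laws whose characteristics take finitely many values in $\mathsf D$. These laws have finite $H$-cost. So the convex sets $\{V<\infty\}\subset\mathcal C$ have the same support function, hence the same closure and relative interior. ∎

## 5. Proof of Theorem 3

**Normalisation.** Replace $H$ by $1+H$, and replace $\Theta$ by
$$r\mapsto\inf_{s\ge0}\,(1+\Theta(s))\max\Big\{1,\Big(\frac{1+r}{1+s}\Big)^2\Big\}.$$
We still have $H\ge\Theta(N)$. Now $\Theta\ge1$, and $\log\Theta$ is a $2$-Lipschitz function of $\log(1+r)$. The new $\Theta$ is superlinear: for a fixed large $s_0$, bound $\max\{1,q^2\}$ below by $q$ when $s\ge s_0$, and by $q^2$ when $s<s_0$.

Consequently $N\le C\Theta(N)$, and $\log\Theta(N(\cdot,u))$ is $4$-Lipschitz on $\Lambda$ for every $u$.

Put $\ell=\log(1+g_{0,0})$. By (4), $\partial_t\ell=0$, the function $D\ell$ is bounded, and
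$$\ell(t,\omega)\ge\log\big(1+\tfrac12\|\omega\|_t^4\big),\qquad|L_u\ell|\le CN\le C_1\Theta(N).\tag{17}$$

**Lemma 7.** *Let $H_n\uparrow H$ be lsc costs with $H_n\ge\Theta(N)$, and let $I_n$ be their cost functionals. If $I_n(P_n)\le c$ for all $n$, then $(P_n)$ is tight. Along any subsequence converging to a law $P$, we have $I(P)\le\liminf I_n(P_n)$.*

*Proof.* Apply Itô's formula to $\ell$ up to $\tau_R$, on the event $\{|X_0|\le r\}$. By (17),
$$P_n(\|X\|\ge R)\le\rho(|x|>r)+\frac{\log(1+r^4)+C_1c}{\log(1+R^4/2)}.$$
So these probabilities tend to zero as $R\to\infty$, uniformly in $n$.

For stopping times $T\le T'\le T+h$ and any $b>0$,
$$\mathbb E^{P_n}\int_{T\wedge\tau_R}^{T'\wedge\tau_R}|u^{P_n}_t|\,dt\le(1+R)^2\Big(bh+c\sup_{r\ge b}\frac r{\Theta(r)}\Big).$$
This bound controls both the drift and the bracket. Hence $X_{T'\wedge\tau_R}-X_{T\wedge\tau_R}\to0$ in probability as $h\to0$, uniformly in $n,T,T'$. Aldous's criterion [A] gives tightness.

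Suppose $P_n\to P$. The first marginals of $\nu^{P_n}$ converge to $\widehat P$, and $\int\Theta(N)\,d\nu^{P_n}\le c$. Thus $(\nu^{P_n})$ is tight, and $|u|1_{\{\|\omega\|_r<R\}}$ is uniformly integrable for these laws. Pass to a subsequence that realises the lower limit and along which $\nu^{P_n}\to\nu$.

For all but countably many $R$, we have $\nu(\|\omega\|_r=R)=0$, and $\tau_R$ is $P$-a.s. continuous on $\Omega$. The latter holds because the monotone process $R\mapsto\tau_R$ has only countably many fixed discontinuities, and
$$\tau_{R-b}(\omega)\le\tau_R(\omega')\le\tau_{R+b}(\omega)\quad\text{when }\|\omega-\omega'\|\le b.$$
For such $R$, the identities (16) pass to the limit. Lemma 6 and the portmanteau theorem now give
$$I(P)\le\int H\,d\nu=\sup_m\int H_m\,d\nu\le\liminf_nI_n(P_n).\qquad∎$$

**Proof of (a).** Assume $\psi\ge1$. Choose bounded Lipschitz functions $1\le h_n\uparrow H$ on $\Lambda\times\mathsf E$ and $1\le\psi_n\uparrow\psi$ on $\Omega$. The costs
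$$H_n=\max(h_n,\Theta(N))$$
are continuous and increase to $H$. They satisfy (U) with $\mathsf D=\mathsf E$ and $u_0=0$. They need not be convex, which Theorem 1 permits.

Let $J_n$ be the primal value for $(H_n,\psi_n)$. If $\sup J_n<\infty$, take $1/n$-minimisers $P_n$ and a subsequential limit $P$. By Lemma 7,
$$\lim J_n\ge I(P)+\sup_m\mathbb E^P\psi_m\ge J(\psi).$$
Thus $J_n\uparrow J(\psi)$ in all cases. By Theorem 1, it remains to show that $\int\varphi(0,\cdot)\,d\rho\le S_b(\psi)$ for every subsolution $\varphi$ for $(H_n,\psi_n)$.

For small $\gamma>0$, put $\varphi^\gamma=(1-C_1\gamma)\varphi-\gamma\ell$. By (17), it satisfies (1) for $(H,\psi)$. It is bounded above, $D\varphi^\gamma$ is bounded, and $\partial_t\varphi^\gamma$ is bounded below.

On $\{\varphi^\gamma>-1\}$, the norm $\|\omega\|_t$ is bounded, again by (17). So (G) bounds $\mathcal H(\cdot,D\varphi^\gamma)$ from below on that set. Lemma 5(ii) gives
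$$S_b(\psi)\ge\int\sigma(\varphi^\gamma(0,x))\,\rho(dx).$$
Let $\gamma\downarrow0$, and use bounded convergence and $\sigma(z)\ge z$.

**Proof of (b).** By Lemmas 6 and 7, $I$ is convex and has compact sublevel sets. The primal objective is therefore lsc with compact sublevel sets, so its minimum is attained. Weak duality gives "$\ge$".

For the converse, let $c$ be a real number larger than the right side. The sets
$$C_\psi=\{P:I(P)+\mathbb E^P\psi-F(\psi)\le c\},\qquad\psi\in\mathcal K,$$
are compact, and they are nonempty by (a). Suppose that $C_{\psi_1}\cap\dots\cap C_{\psi_n}=\emptyset$. Then $(-\infty,c]^n$ is disjoint from the convex set
$$\{z\in\mathbb R^n:\text{for some }P,\ z_i\ge I(P)+\mathbb E^P\psi_i-F(\psi_i)\text{ for all }i\}.$$
Separation gives convex weights $a_i$ with $J(\sum a_i\psi_i)-\sum a_iF(\psi_i)\ge c$. By (a) and the convexity of $F$, this contradicts the choice of $c$. Hence all the $C_\psi$ have a common point, which proves "$\le$".

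For (3), let $F$ be the support function of $\mathcal N$ and $\mathcal K=\{F<\infty\}$. By Hahn–Banach, the inner supremum is $0$ on $\mathcal N$ and $\infty$ elsewhere.

**Proof of (c).** For a subsolution $\varphi$, the function $-\partial_t\varphi-L_u\varphi$ is continuous, affine in $u$, and at most $H$. It is therefore at most $\underline H$. So $H$ and $\underline H$ have the same subsolutions.

The function $\Theta$ has a nonnegative, convex, nondecreasing, superlinear minorant. Its composition with $N$ is continuous and convex in $u$. Hence $\underline H$ satisfies (G), and (a) and (b) apply to it. ∎

## 6. Sharpness

*Proof of Theorem 4.* Statement 1 implies statements 2 and 3 by Theorem 3.

Suppose statement 1 fails. Take $|u_n|\to\infty$ with $H(u_n)\le C|u_n|$ and $u_n/|u_n|\to e\in\mathsf E\setminus\{0\}$. Fix $u_0$ of finite cost. Convexity and lower semicontinuity give
$$H(u_0+re)\le H(u_0)+Cr\qquad(r\ge0).\tag{18}$$

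*Statement 2 fails.* Let $l(\omega)>0$ solve $l+\operatorname{osc}(1,\omega,l)=1$. For $A>0$, define the bounded continuous function
$$\psi(\omega)=-A\min\{1,|\omega_0|/l(\omega)\}.$$
It vanishes on paths starting at $0$, so $J(\psi)\ge0$.

Start instead at $x\ne0$. Use the characteristics $u_0+Re/h$ until a time $h\le\min(|x|,1)$, and $u_0$ afterwards. By (18), the cost is at most $H(u_0)+CR$. For $R$ large, independently of $h$ and $x$, the Gaussian increment satisfies $|X_h-X_0|\ge1$ with probability at least $1/2$. On that event $l(X)\le h$, and so $\psi=-A$.

Choose $A=2(H(u_0)+CR+1)$. Then $v(0,x)\le-1$ for all $x\ne0$. By continuity, every subsolution has $\varphi(0,0)\le-1$. Thus $S(\psi)\le-1<J(\psi)$.

*Statement 3 fails.* Let $Z$ and $Z'$ be independent Brownian motions with characteristics $u_0$ and $e$. For a continuous nondecreasing $c$ with $c(0)=0$ and $c(1)=1$, let $P_c$ be the law of $Z_t+Z'_{c(t)}$. Its integrated characteristics are $tu_0+c(t)e$. If $c$ is absolutely continuous, (18) gives $I(P_c)\le H(u_0)+C$.

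Now let $c$ be the Cantor function and $\mathcal N=\{P_c\}$. The left side of (3) is infinite. But $P_c$ is a weak limit of laws $P_{c_n}$ with $c_n$ piecewise linear. Weak duality along this sequence bounds the right side by $H(u_0)+C$. ∎

**Example A (unbounded time derivatives are needed in Theorem 1).** Let $d=2$ and $\rho=\delta_0$. Let $H=0$ on $\mathsf D=\{\beta=0,\ \alpha_2\ge\alpha_1^2\}$ and $H=\infty$ elsewhere. Put
$$\psi(\omega)=-\min\{1,\operatorname{dist}(\omega_1,\{x_2\ge x_1^2\})\}.$$
Jensen's inequality gives $J(\psi)=0$.

Suppose a subsolution has $\partial_t\varphi\le A$. Multiplying (1) by $1+\gamma$ gives $\partial_t\varphi+L_{(1+\gamma)u}\varphi\ge-\gamma A$ for $u\in\mathsf D$ and $\gamma>0$. Integrate along the path $\omega_t=(1+\gamma)t\,(b,b^2)$. For large $b$ this path has $\psi=-1$, so $\varphi(0,0)\le-1+\gamma A$. Letting $\gamma\downarrow0$ shows that $S_b(\psi)=-1$, whereas $S(\psi)=0$.

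**Example B (the envelope in Theorem 3(c) is needed).** Let $T\subset[0,1]$ be closed and nowhere dense, with measure $1/2$. Put $H=|\alpha|^2+|\beta|^2+1_T(t)$ and $\rho=\delta_0$. The hypotheses stated in [GL] hold, and $J(0)=1/2$.

Taking $u=0$ in (1) gives $\partial_t\varphi\ge0$ for $t\notin T$, hence for all $t$ by continuity. Along the zero path, $\varphi(0,0)\le\varphi(1,0)\le0$. Thus $S_b(0)=0<J(0)$.

## 7. A comparison principle

The uniqueness statement in [GL, Theorem 3.1(iii)] assumes a compact control set, uniform ellipticity, and an additional technical condition taken from [ETZ]. Degenerate equations are treated in [RTZ], under continuity in a different metric. They are also treated in [Z, CGRR], for coefficients that are Lipschitz in the path and bounded in the control. Theorem 1 gives a short proof that allows unbounded controls, uniformly continuous data and semicontinuous solutions.

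For $\theta=(t,\omega)$, let $\Lambda(\theta)$ be the closed set of stopped paths that extend $\theta$. A bounded upper semicontinuous $w$ is a *viscosity subsolution* if $w(1,\cdot)\le\psi$ and the following holds. Whenever $t<t'\le1$, $\chi$ is $C^{1,2}$ for times in $[t,t']$, and $\theta$ maximises $w-\chi$ on the part of $\Lambda(\theta)$ up to time $t'$, we have
$$\partial_t\chi(\theta)+\mathcal H(\theta,D\chi(\theta))\ge0.$$
Bounded lsc *viscosity supersolutions* are defined with minima and the reverse inequalities.

**Theorem 8.** *Assume (U), with every $H(\cdot,u)$, $u\in\mathsf D$, bounded. Assume $H\ge\Theta(|u|)$ for a superlinear $\Theta$, and let $\psi$ be bounded and uniformly continuous. Then every viscosity subsolution is at most $v$, and every viscosity supersolution is at least $v$.*

A pointwise extremum is also an extremum in the optimal-stopping sense of [ETZ]. Their bounded continuous viscosity solutions are therefore solutions in the present sense. So uniqueness in [GL, Theorem 3.1(iii)] holds without the additional technical condition.

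*Proof.* For bounded $p$, the infimum defining $\mathcal H(\theta,p)$ can be restricted to a bounded set of $u$ that does not depend on $\theta$. So $\mathcal H$ is locally Lipschitz in $p$, uniformly in $\theta$.

*Supersolutions.* Let $w$ be a supersolution with $w(\theta_0)<v(\theta_0)$. By Theorem 1, there are a subsolution $\varphi$ and a number $\gamma>0$ such that
$$f=\varphi-w-\gamma(1-t)$$
is positive at $\theta_0$. The function $f$ is bounded and upper semicontinuous, and it is nonpositive at time $1$. We use the Borwein–Preiss iteration, as in [Z, CGRR].

Fix $b\in(0,1)$. Given $\theta_j=(t_j,\omega^j)$ for $j\le n$, put
$$g_j=g_{t_j,\omega^j_{t_j}},\qquad f_n=f-b\sum_{j\le n}2^{-j}g_j.$$
Choose $\theta_{n+1}\in\Lambda(\theta_n)$ with
$$f_n(\theta_{n+1})\ge\max\Big\{f_n(\theta_n),\ \sup_{\Lambda(\theta_n)}f_n-b\,4^{-n}\Big\}.$$
Since $g_n(\theta_n)=0$, comparing two consecutive choices gives $g_n(\theta_{n+1})\le4\cdot2^{-n}$ for $n\ge1$. By (4), the paths $\omega^n$ are Cauchy. The times are nondecreasing, so $\theta_n\to\theta^*\in\bigcap_n\Lambda(\theta_n)$.

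For $m>n$ we have $f_n(\theta_m)\ge f_{m-1}(\theta_m)\ge f_n(\theta_{n+1})$. By upper semicontinuity, $f_n(\theta^*)\ge f_n(\theta_{n+1})$. Put $g=\sum_j2^{-j}g_j$. Letting $n\to\infty$ shows that $\theta^*$ maximises $f-bg$ on $\Lambda(\theta^*)$, with value at least $f(\theta_0)>0$.

It follows that $t^*<1$ and $bg(\theta^*)\le\sup f$. The series for $g$ and its derivatives converge uniformly on bounded sets, so $g\in C^{1,2}(\Lambda_{t^*})$. By (4) and Hölder's inequality, $b|Dg(\theta^*)|\le Cb^{1/4}$.

Testing $w$ with $\varphi-\gamma(1-t)-bg$ gives, at $\theta^*$,
$$0\ge\partial_t\varphi+\gamma+\mathcal H(\theta^*,D\varphi-bDg)\ge\gamma-Cb^{1/4}.$$
The constant does not depend on $b$, so this is a contradiction for small $b$. Hence $w\ge v$.

*Subsolutions.* Let $w$ be a viscosity subsolution. Fix $u\in\mathsf D$ and $s<s'$, and put $A=\sup H(\cdot,u)$. The function $-w+A(s'-t)$ is a supersolution of the problem with horizon $s'$, the single control $u$, running cost $A-H(\cdot,u)$, and any bounded Lipschitz terminal cost below $-w(s',\cdot)$.

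Apply the first part to this problem, and let the terminal costs increase to $-w(s',\cdot)$. With $Z$ a Brownian motion of characteristics $u$ started from $0$ at time $s$, we obtain
$$w(s,\omega)\le\mathbb E\Big[w(s',\omega\oplus_sZ)+\int_s^{s'}H(r,\omega\oplus_sZ,u)\,dr\Big].$$
Iterating along the grid of an elementary process gives $w\le v^e$. By (15), $v^e=v$. ∎
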